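\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WeightedSearch}{\textsc{WeightedSearch}}

\title{Hierarchical Clustering Using Noisy Ordinal Queries:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical clustering of $n$ elements can be viewed as a rooted binary
tree with the elements at its leaves. An ordinal query names three elements
and asks which two of them are closest in this tree. Suppose that each
response is correct independently with probability $p>\frac12$, and is chosen
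by an adversary otherwise. Emamjomeh-Zadeh and Kempe proved that
$O(n\log n+n\log(1/\delta))$ adaptive queries suffice to recover the tree
with probability at least $1-\delta$.

We give a short, self-contained proof of their theorem. Each element is
inserted by a single loop of multiplicative weight updates, and the analysis
consists of one bound on an expectation, followed by Markov's inequality. The
algorithm is deterministic and never makes more than
$2n\lceil 4\ln(n^2/\delta)/(2p-1)^2\rceil$ queries.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Species, words and documents are commonly organized into nested groups. When
such a hierarchy has to be learned from people, it helps to ask for
comparisons instead of numerical similarities. An \emph{ordinal query} does
so in the simplest way: it presents three elements, say
$\{\text{oak},\text{maple},\text{fern}\}$, and asks for the most similar pair.
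Responses cost time and are sometimes wrong, so one would like to recover the
hierarchy from few of them, in spite of the errors.

For a binary hierarchy on $n$ elements, $O(n\log n)$ adaptive queries suffice
if there are no errors~\cite{PT86}: one inserts the elements one at a time,
and locates each by binary search in the current tree. Counting trees shows
that this order is optimal. The main theorem of Emamjomeh-Zadeh and
Kempe~\cite[Section~5]{EK18} says that noise costs only a constant factor. If
each response is correct independently with a constant probability
$p>\frac12$, and adversarial otherwise, then $O(n\log n+n\log(1/\delta))$
queries recover the hierarchy with probability at least $1-\delta$.

Their proof has three components. First, majority votes over ordinal queries
simulate a stronger \emph{vertex query}, which either confirms a proposed
location or points toward the true one. Second, a multiplicative weights
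lemma from~\cite{EKS16} narrows the search to logarithmically many
candidates. Third, a random walk adapted from Feige et al.~\cite{FRPU94}
selects among these candidates.

\subsection*{Our Results and Techniques}

We prove the same theorem, with explicit constants, by one direct argument
(Section~\ref{sec:noisy}). To insert an element, the algorithm keeps a weight
for each possible location. In each round, it makes one query at a weighted
centroid $c$ of the current tree and one at the parent of $c$, and it raises
the weights of the locations that agree with the responses. In the end, it
picks the heaviest location.

For the analysis, we divide all weights by that of the true location $t$. In
expectation, no query increases the relative weight of a wrong location $u$,
and a query that tells $u$ from $t$ decreases it by a constant factor. The
two queries of a round tell $t$ from every $u$ whose path to $t$ contains
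$c$. Because $c$ is a centroid, these $u$ carry at least half of the wrong
weight. The total relative weight of the wrong locations therefore decays
geometrically in expectation, and Markov's inequality finishes the proof.

The argument needs no vertex queries, majority votes, second phase or
concentration inequality. It also needs no special treatment of a location
that holds most of the weight, which is the main difficulty in the analyses
of weighted search discussed next.

\subsection*{Related Work}

Insertion by binary search goes back to Pearl and Tarsi~\cite{PT86}; see also
Kannan, Lawler and Warnow~\cite{KLW96}. We take the notion of a pivot, and
the idea of querying a node together with its parent, from~\cite{EK18}. Brown
and Truszkowski~\cite{BT11} gave an earlier noise-tolerant insertion
algorithm for quartet queries. It performs a random walk on an auxiliary
search tree, which is balanced with high probability if the insertion order
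is random. More recently, Arvanitakis et al.~\cite{ACLM26} transferred the
theorem of~\cite{EK18} to quartets, using it as a black box.

Centroids are due to Jordan~\cite{Jordan}, and weighted centroids (medians)
were used for noisy search in graphs by Emamjomeh-Zadeh, Kempe and
Singhal~\cite{EKS16}. Their algorithm was simplified by Dereniowski, Tiegel,
Uzna\'nski and Wolleb-Graf~\cite{DTUW19}, and again by Dereniowski,
{\L}ukasiewicz and Uzna\'nski~\cite{DLU25}. Either result can replace the
second and third components above, which gives the simplest earlier proof of
the theorem that we know. That proof still has to simulate vertex queries. It
also has to deal with \emph{heavy} vertices, which hold at least half of the
weight: \cite{DTUW19} amortizes over the intervals in which a vertex is
heavy, while \cite{DLU25} interprets responses at a heavy vertex differently
and tracks the weight outside the currently heaviest vertex. Both then use
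Hoeffding's inequality to obtain a worst-case query bound. In return, they
handle all graphs and achieve the optimal leading constant for vertex
queries, neither of which we attempt.

Our potential function is also not new. Burnashev and Zigangirov~\cite{BZ74}
used it for noisy search on a line. Nowak~\cite{Nowak11} showed that it is a
supermartingale for general classes of binary-valued hypotheses. He obtained
geometric decay under ``neighborliness'' and coherence conditions, for an
algorithm that sometimes randomizes between two neighboring queries. Our
contribution is the observation that this potential applies directly to
ordinal queries with adversarial errors, and that two queries at a centroid
make it contract for a one-line reason. None of the results above is used in
the proof.

\section{Definitions and Preliminaries}\label{sec:preliminaries}

\subsection{Hierarchical Clusterings}

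Let $\X$ be a set of $n\ge2$ elements. A \emph{hierarchical clustering} of
$\X$ is a rooted tree with leaf set $\X$ in which every internal node has two
children; it has $2n-1$ nodes. The \emph{subtree} of a node consists of the
node and its descendants, and the leaves in this subtree form the node's
\emph{cluster}. Trees with the same clusters are considered equal. The tree
to be learned is denoted by $\T^*$.

To \emph{attach} a new element $x$ at a node $t$ of a tree, put a new node in
the place of $t$, and make $t$ and $x$ its children. Undoing this operation
deletes the leaf $x$. For $S\subseteq\X$ with $|S|\ge2$, let $\T^*[S]$ be the
tree obtained from $\T^*$ by deleting the leaves outside $S$. Its clusters
are the nonempty intersections of $S$ with clusters of $\T^*$, so the order
of the deletions is irrelevant. In particular, for $x\in\X\setminus S$, the
tree $\T^*[S\cup\{x\}]$ is obtained by attaching $x$ at some node $t$ of
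$\T^*[S]$. We call $t$ the \emph{sibling} of $x$.

\subsection{Ordinal Queries}

An \emph{ordinal query} is a set of three elements, and a \emph{response} is
a pair of them. The \emph{correct} response is the unique pair contained in a
cluster of $\T^*$ that omits the third element. It is the same in every
$\T^*[S]$ that contains the three elements.

The noise model is that of~\cite{EK18}, with a known parameter
$p\in(\frac12,1]$. For each query, repeated or not, a fresh independent coin
forces the correct response with probability $p$. Otherwise, an adversary
chooses the response. Thus, conditioned on everything that has happened so
far, the next response is correct with probability at least $p$. Throughout,
we write $\gamma=2p-1$.

Let $v$ be an internal node of a tree $\T$, and let $x$ be an element not in
$\T$. Cutting the two edges from $v$ to its children splits $\T$ into three
\emph{parts}: the subtrees $L$ and $R$ of the children, and the remainder
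$U$, which contains $v$. The \emph{query for $x$ with pivot $v$} is
$\{x,a,b\}$, for arbitrary leaves $a\in L$ and $b\in R$. We say that the
responses $\{x,a\}$, $\{x,b\}$ and $\{a,b\}$ \emph{name} the parts $L$, $R$
and $U$, respectively.

\begin{proposition}\label{prop:pivot}
If $\T=\T^*[S]$, then the correct response to a query for $x$ with pivot $v$
names the part that contains the sibling $t$ of $x$.
\end{proposition}

\begin{proof}
Attach $x$ at $t$. If $t\in L$, then one child of $v$ now has a cluster that
contains $x$ and $a$, but not $b$. The case $t\in R$ is symmetric. If
$t\in U$, then the cluster of $v$ is unchanged, so it contains $a$ and $b$,
but not $x$.
\end{proof}

\section{Inserting Elements under Noisy Feedback}\label{sec:noisy}

In this section, we prove the theorem of Emamjomeh-Zadeh and Kempe in the
following explicit form.

\begin{theorem}\label{thm:main}
For every $p\in(\frac12,1]$ and $\delta\in(0,1)$, there is a deterministic
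algorithm that outputs $\T^*$ with probability at least $1-\delta$, and
always makes at most
\[
  2n\left\lceil\frac{4\ln(n^2/\delta)}{(2p-1)^2}\right\rceil
\]
ordinal queries. For constant $p$, this is $O(n\log n+n\log(1/\delta))$.
\end{theorem}

The algorithm inserts the elements one by one, using
Algorithm~\ref{alg:search} to find their siblings. The node $c$ in
line~\ref{line:centroid} exists, because the subtree of the root has all of
the weight.

\begin{algorithm}[ht]
\caption{\WeightedSearch$(\T,x,k)$}\label{alg:search}
\begin{algorithmic}[1]
\STATE Give each node $u$ of $\T$ the weight $w(u)=1$.
\FOR{$k$ rounds}
  \STATE Let $c$ be a deepest node whose subtree has more than half of the
         total weight.\label{line:centroid}
  \FOR{each internal node $v$ among $c$ and its parent (if any)}
    \STATE Make a query for $x$ with pivot $v$.
    \STATE Multiply by $2p$ the weight of every node in the part named by
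           the response.
  \ENDFOR
\ENDFOR
\RETURN a node of largest weight.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
Let $\T=\T^*[S]$ have $N$ nodes, and let $x\in\X\setminus S$. Then
\WeightedSearch$(\T,x,k)$ returns the sibling of $x$ with probability at
least $1-Ne^{-\gamma^2k/4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil4\ln(n^2/\delta)/\gamma^2\rceil$, and start with the unique tree
on two of the elements. For each remaining element $x$, run \WeightedSearch\
on the current tree, and attach $x$ at the returned node. This takes at most
$2k$ queries per element, whatever the responses are. If the earlier
insertions were correct, then the $i$th element is inserted into a correct
tree with $2i-3$ nodes. By Lemma~\ref{lem:search} and a union bound over the
first incorrect insertion, the failure probability is at most
\[
  \sum_{i=3}^n(2i-3)\,e^{-\gamma^2k/4}\;\le\;n^2e^{-\gamma^2k/4}\;\le\;\delta.
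  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $t$ be the sibling of $x$. Define the relative weights and the potential
\[
  r(u)=\frac{w(u)}{w(t)},\qquad \Phi=\sum_{u\ne t}r(u).
\]

\emph{One query.}
If $u$ and $t$ lie in the same part for the pivot, then no response changes
$r(u)$. Otherwise, we say that the query \emph{separates} $u$ from $t$. In
that case, the correct response divides $r(u)$ by $2p$
(Proposition~\ref{prop:pivot}), and any response multiplies it by at most
$2p$. Conditioned on the past, the expected factor by which $r(u)$ changes is
therefore at most
\begin{equation}\label{eq:query}
  p\cdot\frac1{2p}+(1-p)\cdot2p\;=\;1-\frac{\gamma^2}{2}.
\end{equation}

\emph{One round.}
Condition on the history at the start of a round; this fixes the weights,
their total $W$, and the node $c$. Each component of $\T-c$ has weight at
most $W/2$. For the components below $c$, this holds because $c$ is deepest,
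and for the one above $c$, because the subtree of $c$ has weight more than
$W/2$.

Let $A$ be the set of nodes $u\ne t$ whose path to $t$ contains $c$, possibly
as an endpoint. If $t=c$, then $A$ contains all nodes other than $t$. If
$t\ne c$, then $A$ is the complement of the component of $\T-c$ containing
$t$, so it has weight at least $W/2$. Either way, $A$ has weight at least
$(W-w(t))/2$, that is,
\begin{equation}\label{eq:half}
  \sum_{u\in A}r(u)\;\ge\;\frac{\Phi}{2}.
\end{equation}

The path from any $u\in A$ to $t$ uses an edge incident to $c$. The upper end
of this edge is $c$ or its parent, so it is a pivot in this round, and the
query with this pivot separates $u$ from $t$. Taking expectations one query
at a time, \eqref{eq:query} shows that the round multiplies $r(u)$ by an
expected factor of at most $1-\gamma^2/2$ for $u\in A$, and at most $1$ for
all other $u$. By~\eqref{eq:half}, the potential $\Phi'$ after the round
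satisfies
\[
  \E[\Phi']\;\le\;\Phi-\frac{\gamma^2}{2}\sum_{u\in A}r(u)
  \;\le\;\Bigl(1-\frac{\gamma^2}{4}\Bigr)\Phi .
\]

\emph{All rounds.}
Initially, $\Phi=N-1$, so after $k$ rounds, $\E[\Phi]\le Ne^{-\gamma^2k/4}$.
If the algorithm returns a node $u\ne t$, then $\Phi\ge r(u)\ge1$. By
Markov's inequality, this has probability at most $Ne^{-\gamma^2k/4}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

A single weighted search recovers both the main theorem of~\cite{EK18} and
its guarantee for one insertion: by Lemma~\ref{lem:search},
$O(\log N+\log(1/\delta))$ queries locate an element in a tree of $N$ nodes
with probability at least $1-\delta$.

The same potential also handles a stronger adversary than the theorem
requires, namely one who sees all future coins. Replace the multiplier $2p$
by $2$, replace each response by the most frequent of $m$ repetitions, and
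pad each round to two blocks of $m$ queries. Call a round \emph{good} if in
both blocks, more than half of the coins force the correct response. Rounds
are good independently, and with probability at least $0.95$ for a large
enough constant $m=m(p)$. By~\eqref{eq:half}, a good round multiplies $\Phi$
by at most $3/4$, and any round multiplies it by at most $4$. Since
$0.95\cdot\frac34+0.05\cdot4<1$, the expectation of $\Phi$ again decays
geometrically.

We did not optimize the constants in Theorem~\ref{thm:main}. For vertex
queries, the best coefficient of $\log n$ is known as a function of
$p$~\cite{EKS16,DTUW19,DLU25}. What is the best coefficient of $n\log n$ for
noisy ordinal queries, and can it be attained with a comparably short
analysis?

\begin{thebibliography}{99}

\bibitem{ACLM26}
D.~Arvanitakis, V.~Chatziafratis, Y.~Luo, and K.~Makarychev.
Optimal phylogenetic reconstruction from sampled quartets.
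arXiv:2604.17461, 2026.

\bibitem{BT11}
D.~G. Brown and J.~Truszkowski.
Fast error-tolerant quartet phylogeny algorithms.
In \emph{Proc.\ CPM}, 2011. arXiv:1010.1866.

\bibitem{BZ74}
M.~V. Burnashev and K.~Sh. Zigangirov.
An interval estimation problem for controlled observations.
\emph{Problemy Peredachi Informatsii}, 10(3):51--61, 1974.

\bibitem{DLU25}
D.~Dereniowski, A.~{\L}ukasiewicz, and P.~Uzna\'nski.
Noisy (binary) searching: Simple, fast and correct.
In \emph{Proc.\ STACS}, LIPIcs 327, article 29, 2025. arXiv:2107.05753.

\bibitem{DTUW19}
D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf.
A framework for searching in graphs in the presence of errors.
In \emph{Proc.\ SOSA}, 2019. arXiv:1804.02075.

\bibitem{EK18}
E.~Emamjomeh-Zadeh and D.~Kempe.
Adaptive hierarchical clustering using ordinal queries.
In \emph{Proc.\ SODA}, pages 415--429, 2018. arXiv:1708.00149.

\bibitem{EKS16}
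E.~Emamjomeh-Zadeh, D.~Kempe, and V.~Singhal.
Deterministic and probabilistic binary search in graphs.
In \emph{Proc.\ STOC}, pages 519--532, 2016.

\bibitem{FRPU94}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
\emph{SIAM Journal on Computing}, 23(5):1001--1018, 1994.

\bibitem{Jordan}
C.~Jordan.
Sur les assemblages de lignes.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 70:185--190, 1869.

\bibitem{KLW96}
S.~K. Kannan, E.~L. Lawler, and T.~J. Warnow.
Determining the evolutionary tree using experiments.
\emph{Journal of Algorithms}, 21(1):26--50, 1996.

\bibitem{Nowak11}
R.~D. Nowak.
The geometry of generalized binary search.
\emph{IEEE Transactions on Information Theory}, 57(12):7893--7906, 2011.
arXiv:0910.4397.

\bibitem{PT86}
J.~Pearl and M.~Tarsi.
Structuring causal trees.
\emph{Journal of Complexity}, 2(1):60--77, 1986.

\end{thebibliography}

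\end{document}
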